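\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.4in]{geometry}
\usepackage[linktocpage=true, colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\p}{\mathbb{P}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\h}{\mathrm{ht}}
\newcommand{\res}{\upharpoonright}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\Gen}{\mathrm{Gen}}

\begin{document}

\title[Forcing Subtrees With Promises Alone]{Forcing Finitely Splitting Subtrees \\ With Promises Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of Krueger's theorems on finitely splitting subtrees of Aronszajn trees. A normal $n$-splitting subtree is added by a forcing which has no working part and is ordered by inclusion of promises. It yields a model of \textsf{CH} in which all normal $(\ge \! n)$-splitting Aronszajn trees have normal $n$-splitting subtrees, while some normal infinitely splitting Aronszajn tree has no $(< \! n)$-splitting subtree. We also show, without forcing, that every Suslin tree gives rise to an infinitely splitting Suslin tree whose topological square is not Lindel\"of.
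\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this article is how little an uncountable downwards closed subtree of an Aronszajn tree can split. The question has a topological side: by a theorem of Marun \cite{marun}, the $\omega_1$-trees which are Lindel\"of in the fine wedge topology are those in which no such subtree is finitely splitting. Krueger \cite{krueger} showed how to force subtrees with prescribed splitting without adding reals. He used his forcing to separate the finite degrees of splitting under \textsf{CH}, and to answer Marun's question on squares of Lindel\"of trees. Our purpose is to prove these results more simply.

The method of promises goes back to Jensen \cite{devlinj} and Shelah \cite[Chapter V, Section 6]{shelah}. Abraham and Shelah \cite{AS} generalized it in order to preserve Suslin trees, and Moore \cite{moore} and Lamei Ramandi and Moore \cite{LRM} used it to add subtrees. In these forcings, as in \cite{krueger} and the recent \cite{KMM}, a condition has a working part which approximates the generic object, and promises which restrict its growth. Much of the effort in \cite{krueger} goes into the working part. It is extended by transfinite induction, extended by a second construction whenever a promise is added, and kept normal by further bookkeeping in each fusion.

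We discard the working part. A condition is a promise together with a certificate that the promise can be kept, and the order ignores the certificate. The constructions just mentioned then reduce to repeating one elementary step (Lemma \ref{step}). Normality and exact splitting of the subtree come from a single density argument at the end.

The results are as follows. Let $2 \le n < \omega$, and let $T$ be a normal $(\ge \! n)$-splitting Aronszajn tree. Our forcing adds a normal $n$-splitting subtree of $T$ (Theorem \ref{generic}). It is totally proper (Theorem \ref{master}), is $\omega_2$-c.c.\ under \textsf{CH}, and satisfies the hypotheses of Shelah's theorems on iterating without adding reals or collapsing $\omega_2$ (Section \ref{iterability}). For $2 \le m \le n$, it adds no $(< \! m)$-splitting subtree to an $\omega_1$-tree which had none (Theorem \ref{robust}). It preserves Aronszajn trees, and every Suslin tree which forces that $T$ is Aronszajn (Corollary \ref{aronszajn} and Theorem \ref{suslin}). These are all the properties of the forcing of \cite{krueger} which are used there. From them we obtain the separation theorem \cite[Theorem 11.7]{krueger}, including \textsf{CH} (Theorem \ref{separation}). The other principal result, \cite[Theorem 9.1]{krueger}, is the consistency of a Suslin tree with non-Lindel\"of square. It turns out to need no forcing: such a tree exists whenever a Suslin tree does (Theorem \ref{square}).

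No result of \cite{krueger} is assumed, but several of its ideas are retained. The comb in Lemma \ref{comb} and the uses of bad tuples in Section \ref{preservation} are adapted from its Lemmas 4.6, 7.4, and 8.2. Section \ref{limits} is a shortened proof of the case of its Theorem 3.1 which we need; a more general limit theorem is due to Krueger and Moore \cite{KM}. Apart from basic facts on trees and forcing, we quote only Lemma \ref{BMR} below and Shelah's general iteration results (Lemma \ref{properness} and Theorem \ref{iteration}).

\bigskip

\emph{Background.} An $\omega_1$-tree has height $\omega_1$ and countable levels. We write $T_\alpha$ for level $\alpha$ of $T$, and $x \res \alpha$ for the predecessor of $x$ on that level. A \emph{subtree} always means an uncountable downwards closed subset. A downwards closed set $W$ is \emph{$n$-splitting} if each of its nodes has exactly $n$ immediate successors in $W$, and similarly for $(< \! n)$-splitting and the like. Call an $\omega_1$-tree \emph{$m$-robust} if it has no $(< \! m)$-splitting subtree.

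An $\omega_1$-tree is \emph{normal} if it is rooted and Hausdorff, and above each node there are uncountably many nodes, two of them incomparable. Such a tree is isomorphic to a subtree of ${}^{<\omega_1}\omega$. If there is a Suslin tree, then there is a normal infinitely splitting one. Forcing with a Suslin tree is c.c.c.\ and adds no countable sequences of ground model elements. A forcing is \emph{totally proper} if it is proper and adds no reals. Throughout, $\lambda$ is a sufficiently large regular cardinal.

\begin{lemma}[{\cite{BMR}; \cite[Lemma 16.18]{jech}}] \label{BMR}
Any uncountable collection of pairwise disjoint finite subsets of an Aronszajn tree has two members $a$ and $b$ such that every node of $a$ is incomparable with every node of $b$.
\end{lemma}

\section{Suslin Trees With Non-Lindel\"of Squares}

Let $x \up$ be the set of nodes $\ge x$, and let $F \up = \bigcup_{x \in F} x \up$. In the \emph{fine wedge topology} \cite{nyikos}, the basic neighborhoods of $x$ are the sets $x \up \setminus F \up$, where $F$ is a finite set of immediate successors of $x$.

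\begin{lemma}[Marun \cite{marun}] \label{lindelof}
An infinitely splitting Suslin tree $S$ has no finitely splitting subtree and is Lindel\"of.
\end{lemma}

\begin{proof}
If $W$ is downwards closed and finitely splitting, then each node of $W$ has an immediate successor outside $W$. These successors form an antichain, so $W$ is countable.

Now let a basic neighborhood $O_x = x \up \setminus F_x \up$ be given for each $x \in S$. The set $W$ of those $y$ such that $y \in F_x \up$ for all $x < y$ is downwards closed and finitely splitting, hence countable. If $y \notin W$, then the least $x < y$ with $y \notin F_x \up$ lies in $W$, and $y \in O_x$. So $\{ O_x : x \in W \}$ covers $S$.
\end{proof}

The next construction is in the spirit of the two halves of the double arrow space. We group the nodes of one binary tree into an infinitely splitting tree in two opposite ways.

\begin{thm} \label{square}
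If there is a Suslin tree, then there is a normal infinitely splitting Suslin tree $S$ such that $S$ is Lindel\"of and $S \times S$ is not.
\end{thm}

\begin{proof}
Let $E$ be a countable dense subset of ${}^\omega 2$ with no eventually constant member. Represent a normal infinitely splitting Suslin tree as a subtree of ${}^{<\omega_1} E$ which is closed under appending any member of $E$. Concatenating the terms of each node gives an isomorphic tree $R$ of binary sequences, whose lengths are zero or limit ordinals. Let $B$ be the downward closure of $R$ in ${}^{<\omega_1} 2$. Then $B$ is Suslin, since each of its nodes has an extension in $R$. By the choice of $E$, if $u \in B$ and $i < 2$, then every finite extension of $u$ is in $B$, but $u i^\omega \notin B$.

For $i < 2$, let $S^i$ consist of the members of $B$ which do not have last digit $i$, so that $R \subseteq S^i$. The immediate successors of $u$ in $S^i$ are the sequences $u i^k (1-i)$ for $k < \omega$, and a node of limit length is the union of its predecessors in $S^i$. Thus $S^i$ is a normal infinitely splitting Suslin tree, and for each $k < \omega$,
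$$
O^i_k(u) = \{ u \} \cup \{ t \in S^i : u i^k \subseteq t \}
$$
is an open neighborhood of $u$ in $S^i$.

Consider any $(u,v) \in S^0 \times S^1$. The sequences $u0^\omega$ and $v1^\omega$ are distinct, and both are minimal outside $B$, so they are incomparable. Hence $u0^k$ and $v1^k$ are incomparable for some $k$, and then $O^0_k(u) \cap O^1_k(v) \subseteq \{ u, v \}$. So the neighborhood $O^0_k(u) \times O^1_k(v)$ of $(u,v)$ contains at most two points of the uncountable set $\{ (t,t) : t \in R \}$. Countably many such neighborhoods cannot cover $S^0 \times S^1$, which is therefore not Lindel\"of.

Form $S$ by placing $\omega$ copies of each of $S^0$ and $S^1$ above a new root. This is a normal infinitely splitting Suslin tree, and it is Lindel\"of by Lemma \ref{lindelof}. Each copy is a closed subspace of $S$, so $S \times S$ has a closed subspace homeomorphic to $S^0 \times S^1$.
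\end{proof}

\section{Robust Trees at Limit Stages} \label{limits}

Fix a countable support iteration $\langle \p_i, \dot \q_j : i \le \beta, \ j < \beta \rangle$ of proper forcings. We use the usual inductive form of Shelah's theorem that $\p_\beta$ is proper.

\begin{lemma}[{\cite[Lemma 31.17]{jech}}] \label{properness}
Let $N \prec H(\lambda)$ be countable and contain the iteration and ordinals $i < j \le \beta$. Let $q$ be $(N,\p_i)$-generic, and let $\dot p$ be a $\p_i$-name such that $q$ forces $\dot p \in \p_j \cap N$ and $\dot p \res i \in \dot G_i$. Then some $(N,\p_j)$-generic $q'$ with $q' \res i = q$ forces $\dot p \in \dot G_j$.
\end{lemma}

\begin{proposition} \label{limit}
Let $S$ be an $\omega_1$-tree, $2 \le m < \omega$, and $\beta$ a limit ordinal. If $\p_i$ forces that $S$ is $m$-robust for every $i < \beta$, then so does $\p_\beta$.
\end{proposition}

\begin{proof}
Let $\dot W$ name a downwards closed $(< \! m)$-splitting subset of $S$, and let $p \in \p_\beta$. Take a countable $N \prec H(\lambda)$ containing these objects and the iteration, and let $\delta = N \cap \omega_1$. List $S_\delta$ as $\langle c_k : k < \omega \rangle$, and let $0 = i_0 < i_1 < \cdots$ be cofinal in $N \cap \beta$. We choose $(N,\p_{i_k})$-generic conditions $q_k$ and $\p_{i_k}$-names $\dot p_k$, starting with $\dot p_0 = \check p$, such that $q_{k+1} \res i_k = q_k$ and:
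\begin{enumerate}
\item $q_k$ forces that $\dot p_k \in \p_\beta \cap N$ and $\dot p_k \res i_k \in \dot G_{i_k}$;
\item $q_{k+1}$ forces that $\dot p_{k+1} \le \dot p_k$ and $\dot p_{k+1} \Vdash^V_{\p_\beta} c_k \notin \dot W$.
\end{enumerate}

Given $q_k$ and $\dot p_k$, put $i = i_{k+1}$ and obtain $q_{k+1}$ from Lemma \ref{properness} applied to $\dot p_k \res i$. To define $\dot p_{k+1}$, work in $V[G_i]$ with $q_{k+1} \in G_i$. Then $p_k$ belongs to the quotient $Q = \{ r \in \p_\beta : r \res i \in G_i \}$. Let
$$
W' = \{ e \in S : \text{no $r \le p_k$ in $Q$ satisfies $r \Vdash^V_{\p_\beta} e \notin \dot W$} \}.
$$
This set is downwards closed. Given $m$ immediate successors of a node, the conditions forcing one of them out of $\dot W$ are dense in $\p_\beta$, and hence in $Q$. So $W'$ is $(< \! m)$-splitting, and therefore countable. As $W' \in N[G_i]$ and $N[G_i] \cap V = N$, there is $\gamma < \delta$ with $c_k \res \gamma \notin W'$. By elementarity, some $p_{k+1} \le p_k$ in $Q \cap N$ forces that $c_k \res \gamma$, and so also $c_k$, is not in $\dot W$.

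Let $q = \bigcup_k q_k$, and let $G$ be generic for $\p_\beta$ with $q \in G$. By (1) and (2), $p_k \res i_l \in G_{i_l}$ for all $k$ and $l$. The support of $p_k$ is contained in $\sup_l i_l$, so $p_k \in G$. Thus $q$ forces that $p \in \dot G$ and $\dot W \cap S_\delta = \emptyset$. Hence some extension of $p$ forces that $\dot W$ is countable.
\end{proof}

\section{Thin Sets and Promises} \label{promises}

In Sections \ref{promises}--\ref{iterability}, $2 \le n < \omega$ and $T \subseteq {}^{<\omega_1}\omega$ is a downwards closed, normal, $(\ge \! n)$-splitting Aronszajn tree.

A \emph{level set} is a non-empty set $A \subseteq {}^\alpha \omega$ for some $\alpha < \omega_1$, called its \emph{height} $\h(A)$. We do not insist that $A \subseteq T$. Let $A \res \beta = \{ y \res \beta : y \in A \}$ for $\beta \le \alpha$, and let $A \down$ be the downward closure of $A$. Say that $A$ is \emph{thin} if $A \down$ is $(\le \! n)$-splitting. Thinness passes to non-empty subsets, restrictions, and increasing unions.

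A \emph{block} is a finite thin level set. A \emph{family} of height $\alpha$ is a non-empty set $Y$ of blocks of height $\alpha$, and $Y \res \beta = \{ a \res \beta : a \in Y \}$.

\begin{definition}[Promises]
A \emph{promise} is a set $\Gamma$ of families of blocks contained in $T$ which is closed under restriction, and such that for each $\alpha < \omega_1$ the set $\Gamma_\alpha$ of its members of height $\alpha$ is countable. A level set $A$ \emph{fulfills} a family $Y$ if infinitely many pairwise disjoint members of $Y$ are subsets of $A$. It fulfills $\Gamma$ if it fulfills every member of $\Gamma_{\h(A)}$.
\end{definition}

A countable union of promises is a promise. For a block $x \subseteq T$, let $T^x$ be the set of level sets $a \subseteq T$ with $a \res \h(x) = x$ and $|a| = |x|$, ordered by restriction. This is an $\omega_1$-tree with root $x$. Its members are blocks, since they do not split above $x$.

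\begin{lemma}[Combs] \label{comb}
Let $W$ be a subtree of $T^x$. There are a promise $\Delta$ and a thin set $Z \subseteq T$ fulfilling $\Delta$ such that $Z \res \h(x) = x$, $\Delta$ has exactly one family of each height, and its families of height at least $\h(x)$ are subsets of $W$.
\end{lemma}

\begin{proof}
By discarding members with only countably many extensions, assume that each member of $W$ has extensions in $W$ of all greater heights. Let $\Delta$ consist of the levels of $W$ and the families $\{ x \res \xi \}$ for $\xi < \h(x)$.

Every member of $W$ has two disjoint extensions in $W$ of equal height. Indeed, choose one extension of each greater height, apply Lemma \ref{BMR}, and restrict the higher of the two resulting blocks. Starting with $a_0 = x$, let $a_{k+1}$ and $b_k$ be two such extensions of $a_k$. Let $\gamma = \sup_k \h(a_k)$, extend each $b_k$ to some $c_k \in W$ of height $\gamma$, and put $Z = \bigcup_k c_k$.

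The $c_k$ are pairwise disjoint, so $Z$ fulfills $\Delta$. Above a node of $x$, the tree $Z \down$ consists of the chain determined by the $a_k$ and, for each $k$, one chain which leaves it at a height in $[\h(a_k),\h(a_{k+1}))$. So $Z \down$ is $(\le \! 2)$-splitting from $x$ upwards. Since $x$ is thin, so is $Z$.
\end{proof}

\section{A Forcing Without a Working Part}

\begin{definition}
The conditions of $\p = \p(T,n)$ are the pairs $p = (A^p,\Gamma^p)$, where $\Gamma^p$ is a promise and $A^p \subseteq T$ is a thin level set which fulfills $\Gamma^p$. Let $q \le p$ if $\Gamma^p \subseteq \Gamma^q$.
\end{definition}

This is a preorder: $A^q$ need have no relation to $A^p$. Conditions $(A,\Gamma)$ and $(A,\Sigma)$ have the common extension $(A,\Gamma \cup \Sigma)$, so $\p$ is $\omega_2$-c.c.\ under \textsf{CH}. Write $\h(p)$ for $\h(A^p)$.

\begin{definition}[Fitting]
A level set $X$ \emph{fits} $p$ if $X$ is thin, $\h(X) \ge \h(p)$, and $X \res \h(p)$ is a finite subset of $A^p$.
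\end{definition}

If $X$ fits $p$, then so do its non-empty subsets. If $X$ is thin and $\h(p) \le \beta \le \h(X)$, then $X$ fits $p$ iff $X \res \beta$ does. Any singleton above a node of $A^p$ fits $p$.

\begin{lemma}[One Step] \label{step}
Suppose that $X$ fits $p$ and $Y$ is a family of height $\h(X)$ with $Y \res \h(p) \in \Gamma^p$. Then there is $a \in Y$ disjoint from $X$ such that $X \cup a$ fits $p$.
\end{lemma}

\begin{proof}
Let $\alpha = \h(p)$. As $A^p$ fulfills $Y \res \alpha$ and $X \res \alpha$ is finite, there is $a \in Y$ with $a \res \alpha \subseteq A^p \setminus (X \res \alpha)$. Up to level $\alpha$, the tree $(X \cup a) \down$ lies inside $A^p \down$. From level $\alpha$ on, it is the disjoint union of the corresponding parts of $X \down$ and $a \down$. So $X \cup a$ is thin.
\end{proof}

\begin{lemma}[Extension] \label{extension}
Suppose that $Z \subseteq T$ fits $p$ and fulfills a promise $\Delta$. Then there is a condition $(A,\Gamma^p \cup \Delta)$ with $Z \subseteq A$. In particular, $p$ has extensions of every greater height.
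\end{lemma}

\begin{proof}
Starting from $Z$, apply Lemma \ref{step} $\omega$ times, treating each family in $\Gamma^p_{\h(Z)}$ infinitely often, and let $A$ be the union. For the last statement, let $Z$ be a singleton and $\Delta = \emptyset$.
\end{proof}

\begin{corollary}[Adding a Promise] \label{adding}
If a block $x \subseteq T$ fits $p$ and $W$ is a subtree of $T^x$, then there is $q \le p$ such that $A^r$ includes a member of $W$ for every $r \le q$.
\end{corollary}

\begin{proof}
Take $\Delta$ and $Z$ from Lemma \ref{comb}. Then $Z$ fits $p$, so some $q \le p$ has $\Delta \subseteq \Gamma^q$. If $r \le q$, then $A^r$ fulfills $\Delta$. A family with one member cannot be fulfilled, so $\h(r) \ge \h(x)$, and the conclusion follows.
\end{proof}

We turn to properness. Call $N$ \emph{suitable} if $N \prec H(\lambda)$ is countable and $\p \in N$. Then $T \in N$, being the union of the sets $A^p$. In this context $\delta$ denotes $N \cap \omega_1$. A \emph{$\delta$-block} is a block of height $\delta$ whose proper restrictions are subsets of $T$. Say that $D \subseteq \p$ is \emph{reachable} over $N$ if, whenever a $\delta$-block fits some $p \in \p \cap N$, it fits some $q \le p$ in $D \cap N$.

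All of our proofs of reachability begin with the following lemma.

\begin{lemma}[Bad Pairs] \label{bad}
Let $N$ be suitable, and contain an $\omega_1$-tree $S$ and a system $\langle D_e : e \in S \rangle$ of subsets of $\p$ with $D_e \subseteq D_f$ for $e < f$. Suppose that $D_c$ is not reachable for some $c \in S_\delta$. Then $N$ contains a condition $p$ and a block $x \subseteq T$ fitting $p$ for which the set of \emph{bad pairs}
$$
B = \{ (e,a) : a \in T^x, \ e \in S_{\h(a)}, \text{ and $a$ fits no $q \le p$ in $D_e$} \}
$$
is uncountable. Moreover, $B \in N$, and $B$ is closed under restriction to heights $\ge \h(x)$.
\end{lemma}

\begin{proof}
Let $X$ and $p$ witness that $D_c$ is not reachable. Choose $\beta \in [\h(p),\delta)$ so large that $x = X \res \beta$ has the same size as $X$. The last sentence of the lemma is immediate from the definitions. If $B$ were countable, it would be bounded below $\delta$, so $(c \res \gamma, X \res \gamma) \notin B$ for some $\gamma \in [\beta,\delta)$. By elementarity, $X \res \gamma$ would fit some $q \le p$ in $D_{c \res \gamma} \cap N$. But then $X$ fits $q$ and $q \in D_c$, a contradiction.
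\end{proof}

\begin{proposition} \label{dense}
If $N$ is suitable, then every dense set $D \in N$ is reachable.
\end{proposition}

\begin{proof}
Otherwise apply Lemma \ref{bad} with $S = \omega_1$ and every $D_e$ equal to $D$. We obtain $p$, a block $x$ fitting $p$, and a subtree $W$ of $T^x$ none of whose members fits an extension of $p$ in $D$. Take $q$ from Corollary \ref{adding} and $r \le q$ in $D$. Then $A^r$ includes a member of $W$, and this member fits $r$.
\end{proof}

A family $Y$ of height $\delta$ is \emph{owed} by $p$ if $Y \res \beta \in \Gamma^p$ for all $\beta < \delta$. Its members are then $\delta$-blocks. Each family in $\Gamma^p_\delta$ is owed by $p$. We allow others, which need not lie in $T$, for the sake of Section \ref{iterability}.

\begin{lemma}[Fusion] \label{fusion}
Let $N$ be suitable, and let $E_0, E_1, \ldots \subseteq \p \cap N$ be such that any $\delta$-block which fits some $p \in E_k$ also fits some $q \le p$ in $E_{k+1}$. Let $X$ be a $\delta$-block fitting $p_0 \in E_0$, and let $\mathcal R$ be a countable set of families of height $\delta$. Then there are $p_0 \ge p_1 \ge \cdots$ with $p_k \in E_k$, and a thin set $A \supseteq X$ which fulfills each member of $\mathcal R$ owed by some $p_k$.
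\end{lemma}

\begin{proof}
We build $\delta$-blocks $X = X_0 \subseteq X_1 \subseteq \cdots$ with $X_k$ fitting $p_k$, considering each member of $\mathcal R$ at infinitely many stages. If the family considered at stage $k$ is owed by $p_k$, obtain $X_{k+1}$ by adding a member of it to $X_k$ as in Lemma \ref{step}. Otherwise let $X_{k+1} = X_k$. Then choose $p_{k+1} \le p_k$ in $E_{k+1}$ which $X_{k+1}$ fits. A family owed by $p_k$ is owed by all later conditions, so $A = \bigcup_k X_k$ works.
\end{proof}

\begin{lemma}[Lower Bounds] \label{bound}
Let $H \subseteq \p$ be countable. If a thin set $A$ of height $\delta$ fulfills $\Gamma^r$ for all $r \in H$, then $H$ has a lower bound $q$ of height $\delta$ with $A \cap T \subseteq A^q$.
\end{lemma}

\begin{proof}
Let $q = (A \cap T, \bigcup_{r \in H} \Gamma^r)$. If $A \cap T$ is empty, then there are no families of height $\delta$ to fulfill, and any singleton in $T_\delta$ can replace it.
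\end{proof}

Let $\mathcal R_N = \bigcup \{ \Gamma^r_\delta : r \in \p \cap N \}$. When $\mathcal R = \mathcal R_N$, Lemma \ref{bound} applies to the sequence produced by Lemma \ref{fusion}.

\begin{thm}[Master Conditions] \label{master}
Let $N$ be suitable, let $X \subseteq T_\delta$ be a block fitting $p \in \p \cap N$, and let $D_0, D_1, \ldots$ be reachable. Then there is $q \le p$ of height $\delta$ with $X \subseteq A^q$ which extends a member of each $D_k \cap N$. Consequently, $\p$ is totally proper.
\end{thm}

\begin{proof}
Apply Lemmas \ref{fusion} and \ref{bound} with $E_0 = \{ p \}$, $E_{k+1} = D_k \cap N$, and $\mathcal R = \mathcal R_N$. By Proposition \ref{dense}, the $D_k$ may include all dense sets in $N$. In that case $q$ is $(N,\p)$-generic and decides every name in $N$ for a real.
\end{proof}

It remains to find the subtree. Say that $q$ \emph{secures} a node $y$ if $y \in A^r \down$ for all $r \le q$.

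\begin{thm}[The Generic Subtree] \label{generic}
If $G$ is generic for $\p$, then the set $U$ of nodes secured by members of $G$ is a normal $n$-splitting subtree of $T$.
\end{thm}

\begin{proof}
The set $U$ contains the root and is downwards closed. Any finitely many of its nodes lie in $A^q \down$ for a single $q \in G$, so $U$ is $(\le \! n)$-splitting. It now suffices to show that if $p$ secures $y$ and $\h(y) < \gamma < \omega_1$, then some $q \le p$ secures $n$ immediate successors of $y$ and a node above $y$ of height at least $\gamma$.

We may assume that $\h(p) \ge \gamma$. If $y$ has fewer than $n$ immediate successors in $A^p \down$, add to $A^p$ one node of $T_{\h(p)}$ above an unused immediate successor of $y$. The set remains thin, so this gives an equivalent condition. Repeating this, we may assume that there is a block $x \subseteq A^p$ of $n$ nodes lying above distinct immediate successors of $y$. Corollary \ref{adding} with $W = T^x$ gives $q \le p$ which secures every node of $x \down$.
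\end{proof}

\section{Preserving Robust Trees and Suslin Trees} \label{preservation}

\begin{thm} \label{robust}
If $2 \le m \le n$ and $S$ is an $m$-robust $\omega_1$-tree, then $\p$ forces that $S$ is $m$-robust.
\end{thm}

\begin{proof}
Let $\dot W$ name a downwards closed $(< \! m)$-splitting subset of $S$, and let $N$ be any suitable model containing $S$ and $\dot W$. Put $D_e = \{ q : q \Vdash e \notin \dot W \}$. We show that $D_c$ is reachable for all $c \in S_\delta$. By Theorem \ref{master}, each condition in $N$ then has an extension forcing $\dot W \cap S_\delta = \emptyset$, which proves the theorem.

If this fails, take $p$, $x$, and $B$ from Lemma \ref{bad}. The nodes of $S$ which lie below the first coordinates of uncountably many bad pairs form a subtree of $S$. By robustness, this subtree contains $m$ immediate successors $e_0,\ldots,e_{m-1}$ of one node, and by elementarity we can take them in $N$. For each $i < m$, choose a bad pair $(f_i,a_i)$ of height $\delta$ with $e_i < f_i$.

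No $a_i$ splits above $x$ and $m \le n$, so $X = \bigcup_{i < m} a_i$ is thin, and it fits $p$. The set $\bigcup_{i < m} D_{e_i}$ belongs to $N$, and is dense because $\dot W$ is forced to be $(< \! m)$-splitting. By Proposition \ref{dense}, $X$ fits some $q \le p$ which lies in some $D_{e_i} \subseteq D_{f_i}$. Then $a_i$ fits $q$, although $(f_i,a_i)$ is bad.
\end{proof}

\begin{corollary} \label{aronszajn}
Every Aronszajn tree remains Aronszajn after forcing with $\p$.
\end{corollary}

\begin{proof}
Inserting a root and nodes at limit levels does not affect the existence of cofinal branches, so we may assume that the tree is rooted and Hausdorff. Such an $\omega_1$-tree is Aronszajn iff it is $2$-robust.
\end{proof}

\begin{thm} \label{suslin}
If a Suslin tree $S$ forces that $T$ is Aronszajn, then $\p$ forces that $S$ is Suslin.
\end{thm}

\begin{proof}
Let $\dot E$ name the upward closure of a maximal antichain of $S$, and let $N$ be any suitable model containing $S$ and $\dot E$. Put $D_e = \{ q : q \Vdash e \in \dot E \}$. Again it suffices to show that $D_c$ is reachable for all $c \in S_\delta$, since a condition forcing $S_\delta \subseteq \dot E$ forces that the antichain is countable.

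If this fails, take $p$, $x$, and $B$ from Lemma \ref{bad}. Let $\dot b$ be the $S$-name for the generic branch. Since $S$ is c.c.c.\ and $B$ is uncountable, some $d \in S$ forces that
$$
\dot W = \{ a : (e,a) \in B \text{ for some } e \in \dot b \}
$$
is uncountable, and hence a subtree of $T^x$. As $T$ stays Aronszajn, Lemma \ref{comb} applies to $\dot W$ in the extension, giving names $\dot \Delta$ and $\dot Z$. Extending $d$, assume that it decides $\dot Z$ to be $Z \in V$.

Let $\Sigma$ be the set of families which some node above $d$ forces into $\dot \Delta$. It is closed under restriction, and by the c.c.c.\ it has countably many members of each height. So $\Sigma$ is a promise, and $Z$ fulfills it and fits $p$. By Lemma \ref{extension}, there is $q \le p$ with $\Sigma \subseteq \Gamma^q$.

Choose $r \le q$ and $e \ge d$ with $r \in D_e$, and arrange that $\alpha = \h(r)$ exceeds the heights of $e$ and $x$. Consider an $S$-generic branch $b$ through $e$. The family of height $\alpha$ in $\Delta$ is countable, so it lies in $V$ and thus in $\Sigma$. Hence $A^r$ includes some $a \in W$ of height $\alpha$. This means that $(f,a)$ is bad, where $f$ is the node of $b$ of height $\alpha$. But $a$ fits $r$, and $r \in D_e \subseteq D_f$.
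\end{proof}

\section{Iterating the Forcing} \label{iterability}

We recall three properties of a forcing $\q$ from \cite[Chapters V and VIII]{shelah}; see also \cite{abraham} and \cite[Section 2]{switzer}. All elementary submodels below are countable submodels of $H(\lambda)$ which contain $\q$.

A \emph{tower} is a continuous increasing sequence $\langle N_i : i \le \rho \rangle$ of elementary submodels, where $\rho < \omega_1$, such that $\langle N_l : l \le i \rangle \in N_{i+1}$ for $i < \rho$. The forcing is \emph{$(< \! \omega_1)$-proper} if, for every tower, each condition in $N_0$ has an extension which is generic for every $N_i$.

For a countable transitive model $M$ of $\textsf{ZFC}^-$, a forcing $Q \in M$, and $p \in Q$, let $\Gen(M,Q,p)$ be the set of $M$-generic filters on $Q$ which contain $p$. Given a formula $\psi$ and $u \in H(\omega_1)$, let
$$
\mathcal A_u(M,Q,p) = \{ G \in \Gen(M,Q,p) : H(\omega_1) \models \psi(G,u,M,Q,p) \}.
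$$
The forcing $\q$ is \emph{Dee-complete} (for a simple, countably complete system) if for some $\psi$:
\begin{enumerate}
\item[(D1)] for each $(M,Q,p)$, any countably many of the sets $\mathcal A_u(M,Q,p)$ have a common member;
\item[(D2)] if $\pi : N \to M$ is the transitive collapse of an elementary submodel and $p \in \q \cap N$, then there is $u$ such that $\pi^{-1}[G]$ has a lower bound in $\q$ for all $G \in \mathcal A_u(M,\pi(\q),\pi(p))$.
\end{enumerate}

Finally, suppose that $h : N \to N'$ is an isomorphism of elementary submodels which is the identity on $N \cap N'$. Suppose also that there are $i < j < \omega_2$ with $i \in N$, $h(i) = j$, $N \cap \omega_2 \subseteq j$, and $N \cap i = N' \cap j$. The forcing has the \emph{$\omega_2$-p.i.c.} if, in every such situation and for each $p \in \q \cap N$, some $q \le p, h(p)$ is generic for $N$ and $N'$ and forces that $r \in \dot G \leftrightarrow h(r) \in \dot G$ for all $r \in \q \cap N$.

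\begin{thm}[{Shelah \cite[V.7.1 and VIII.2.4]{shelah}}] \label{iteration}
A countable support iteration of $(< \! \omega_1)$-proper Dee-complete forcings adds no reals. Under \textsf{CH}, a countable support iteration of length at most $\omega_2$ of forcings with the $\omega_2$-p.i.c.\ is $\omega_2$-c.c.
\end{thm}

\begin{proposition} \label{towers}
$\p$ is $(< \! \omega_1)$-proper.
\end{proposition}

\begin{proof}
For a tower $\langle N_i : i \le \rho \rangle$, write $\delta_i = N_i \cap \omega_1$. We prove by induction on $\rho$ that if a block $X \subseteq T_{\delta_\rho}$ fits $p \in \p \cap N_0$, then it fits some $q \le p$ which is generic for every $N_i$. The case $\rho = 0$ is Theorem \ref{master}. For $\rho > 0$ we have:
\begin{enumerate}
\item[$(*)$] If $i \le j < \rho$ and a $\delta_\rho$-block $X'$ fits $r \in \p \cap N_i$, then $X'$ fits some $q \le r$ in $N_{j+1}$ which is generic for all $N_l$ with $i \le l \le j$.
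\end{enumerate}
To see this, apply the inductive hypothesis to $\langle N_l : i \le l \le j \rangle$ and $X' \res \delta_j$, and use the elementarity of $N_{j+1}$.

If $\rho = j+1$, apply $(*)$ with $i = 0$, and then Theorem \ref{master} for $N_\rho$. If $\rho$ is a limit, fix $j_0 < j_1 < \cdots$ cofinal in $\rho$. Let $E_0 = \{ p \}$, and let $E_{k+1}$ consist of the conditions in $N_{j_k+1}$ which are generic for all $N_l$ with $l \le j_k$. By $(*)$, Lemma \ref{fusion} applies to these sets with $N = N_\rho$ and $\mathcal R = \mathcal R_N$. The lower bound from Lemma \ref{bound} is fitted by $X$. It is generic for all $N_l$ with $l < \rho$, and hence for their union $N_\rho$.
\end{proof}

For the other two properties, note that if $N$ is suitable and $r \in \p \cap N$, then the transitive collapse of $N$ sends $r$ to $(A^r, \bigcup_{\beta < \delta} \Gamma^r_\beta)$. So the collapse of $r$ determines which families of height $\delta$ it owes.

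\begin{proposition} \label{dee}
$\p$ is Dee-complete.
\end{proposition}

\begin{proof}
Call $G \in \Gen(M,Q,p)$ \emph{$u$-good} if $\omega_1^M$ exists, the members of $G$ are pairs, and some thin set of height $\omega_1^M$ fulfills every family of that height which belongs to $u$ and is owed by a member of $G$. Call $(M,Q,p)$ \emph{exceptional} if for some $v \in H(\omega_1)$ no member of $\Gen(M,Q,p)$ is $v$-good. Let $\psi$ say that $G$ is $u$-good or $(M,Q,p)$ is exceptional. This is first order over $H(\omega_1)$.

Clause (D1) is trivial for exceptional triples. For the others, given $u_0, u_1, \ldots$, there is a filter which is $(\bigcup_k u_k)$-good, and it is $u_k$-good for every $k$.

For (D2), apply Lemma \ref{fusion} with $E_0 = \{ p \}$ and with the $E_{k+1}$ running through the sets $D \cap N$, for $D \in N$ dense. Since $\mathcal R$ is arbitrary, the filters generated by the resulting sequences $\langle \pi(p_k) : k < \omega \rangle$ show that $(M,\pi(\p),\pi(p))$ is not exceptional. Now take $u = \mathcal R_N$. If $G$ is $u$-good, then Lemma \ref{bound} gives a lower bound of $\pi^{-1}[G]$.
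\end{proof}

\begin{proposition} \label{pic}
$\p$ has the $\omega_2$-p.i.c.
\end{proposition}

\begin{proof}
Let $h : N \to N'$ and $p$ be as in the definition. The two models have the same $\delta$, and for $r \in \p \cap N$ the conditions $r$ and $h(r)$ have the same collapse. Hence each family in $\Gamma^{h(r)}_\delta$ is owed by $r$. Apply Lemma \ref{fusion} as in the preceding proof, with $\mathcal R = \mathcal R_N \cup \mathcal R_{N'}$. By Lemma \ref{bound}, the set of all $p_k$ and $h(p_k)$ has a lower bound $q$, which is generic for both models. For each $r \in \p \cap N$, some $p_k$ extends $r$ or is incompatible with it, and $h(p_k)$ stands in the same relation to $h(r)$. So $q$ decides $r \in \dot G$ and $h(r) \in \dot G$ in the same way.
\end{proof}

\section{Separating the Degrees of Splitting}

\begin{thm} \label{separation}
Let $2 \le n \le \omega$. If \textsf{ZFC} is consistent, then it is consistent with the conjunction of the following:
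\begin{enumerate}
\item \textsf{CH};
\item whenever $n \le k \le \omega$, every normal $(\ge \! k)$-splitting Aronszajn tree has a normal $k$-splitting subtree;
\item some normal infinitely splitting Aronszajn tree has no $(< \! n)$-splitting subtree.
\end{enumerate}
\end{thm}

\begin{proof}
Work in $L$, where \textsf{GCH} holds and there is a normal infinitely splitting Suslin tree $S$. By Lemma \ref{lindelof}, $S$ is $n$-robust. The case $k = \omega$ of (2) is witnessed by the tree itself, so for $n = \omega$ there is nothing more to prove.

Let $n$ be finite. Iterate the forcings $\p(T,k)$, for $n \le k < \omega$, with countable support and length $\omega_2$. By Theorem \ref{iteration} and Propositions \ref{towers}--\ref{pic}, the iteration adds no reals and is $\omega_2$-c.c. In particular, (1) holds. Each iterand has size at most $2^{\omega_1}$, so each stage has a dense subset of size at most $\omega_2$ and forces $2^{\omega_1} = \omega_2$. The usual bookkeeping therefore lets us treat cofinally often every pair $(T,k)$ from an intermediate model, using $\p(T,k)$ when it is defined and the trivial forcing otherwise.

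A normal $(\ge \! k)$-splitting Aronszajn subtree of ${}^{<\omega_1}\omega$ in the final model appears at some stage before $\omega_2$, and has the same properties at all later stages. So Theorem \ref{generic} gives (2).

By induction, $S$ is $n$-robust at every stage: use Theorem \ref{robust} at successors and Proposition \ref{limit} at limits. It is still normal and infinitely splitting. It is Aronszajn, because a cofinal branch would be a $1$-splitting subtree. Thus $S$ witnesses (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{abraham} U. Abraham, \emph{Proper forcing}, Handbook of Set Theory, Springer, 2010, pp.~333--394.

\bibitem{AS} U. Abraham and S. Shelah, \emph{A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$}, Ann. Pure Appl. Logic \textbf{59} (1993), 1--32.

\bibitem{BMR} J. Baumgartner, J. Malitz, and W. Reinhardt, \emph{Embedding trees in the rationals}, Proc. Nat. Acad. Sci. U.S.A. \textbf{67} (1970), 1748--1753.

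\bibitem{devlinj} K. Devlin and H. Johnsbr{\aa}ten, \emph{The Souslin Problem}, Lecture Notes in Mathematics, vol.~405, Springer, 1974.

\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium ed., Springer, 2003.

\bibitem{krueger} J. Krueger, \emph{Some results on finitely splitting subtrees of Aronszajn trees}, arXiv:2408.05380.

\bibitem{KMM} J. Krueger and E. Martinez Mendoza, \emph{Countryman lines and the continuum hypothesis}, arXiv:2607.23757.

\bibitem{KM} J. Krueger and J. T. Moore, \emph{A virtual five element basis for the uncountable linear orders}, arXiv:2510.03581.

\bibitem{LRM} H. Lamei Ramandi and J. T. Moore, \emph{There may be no minimal non-$\sigma$-scattered linear orders}, Math. Res. Lett. \textbf{25} (2018), 1957--1975.

\bibitem{marun} P. Marun, \emph{Square compactness and Lindel\"of trees}, arXiv:2301.08233.

\bibitem{moore} J. T. Moore, \emph{$\omega_1$ and $-\omega_1$ may be the only minimal uncountable linear orders}, Michigan Math. J. \textbf{55} (2007), 437--457.

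\bibitem{nyikos} P. Nyikos, \emph{Various topologies on trees}, arXiv:math/0412554.

\bibitem{shelah} S. Shelah, \emph{Proper and Improper Forcing}, second ed., Springer, 1998.

\bibitem{switzer} C. B. Switzer, \emph{Specializing wide Aronszajn trees without adding reals}, arXiv:2002.08206.

\end{thebibliography}

\end{document}
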